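\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Tensor categories with the fusion rules of $SL(N)$\\
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} The Kazhdan--Wenzl classification of tensor categories
with the fusion rules of $SL(N)$ is extended from the complex numbers to
all fields and all commutative local rings. As a consequence, the existence,
liftings and deformations of these categories in positive
characteristic are determined.
\end{abstract}

\begin{section}{Introduction}

In \cite{KW} Kazhdan and Wenzl showed that a semisimple rigid tensor
category over ${\mathbb C}$ with the fusion rules of $SL(N)$, or of its
truncation at a level $r$, is determined by two numbers: the parameter of a
Hecke algebra and a root of unity which twists the associativity. Their
theorem is the standard tool for recognizing categories of type $A$;
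see \cite{FRM}, \cite{CGY} for recent work based on it.
\smallskip

The same fusion rules occur in characteristic $p$, in categories built from
tilting modules or by reduction modulo $p$ \cite{GK}, \cite{GM}, \cite{EG}.
The best known examples are the Verlinde categories $\text{Ver}_p(SL_N)$, of level
$p-N$, which for $N=2$ govern all symmetric fusion categories \cite{O}.
This raises the problem of finding {\sl all} categories with these fusion
rules in characteristic $p$. The case $N=2$ is a question about
Temperley--Lieb diagrams (compare \cite{FK}). For $N\geq3$ we know of no
solution in the literature.\smallskip

The general way of passing to characteristic zero is the lifting theorem of
Etingof, Nikshych and Ostrik \cite{ENO}, completed in \cite{E}. It requires
the global dimension to be nonzero. This is not a condition on the fusion
rules, and it fails in the cases of most interest: for
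$\text{Ver}_p(SL_N)$, and whenever $p$ divides $N$.\smallskip

We solve the problem, for all $N\geq2$ and all levels $2\leq r\leq\infty$,
over any commutative local ring $R$. Define polynomials in $\gamma$ by
$$P_0=0,\qquad P_1=1,\qquad P_{m+1}=P_m-\gamma P_{m-1}.$$
We show that the categories in question correspond bijectively to the pairs
$(\gamma,\tau)\in R^2$ such that $\gamma$ and $P_m(\gamma)$, $0<m<N+r$, are
invertible and
$$P_{N+r}(\gamma)=0,\qquad \tau^N=\gamma^{N(N-1)/2},$$
the first equation being omitted if $r=\infty$ (Theorem 6.2). Rigidity is
assumed only for $r=\infty$. At finite level it is a conclusion; for braided
categories a general statement of this kind is due to Etingof and Penneys
\cite{EP}.\smallskip

At finite level, over an algebraically closed field of characteristic $p$, it follows that
such a category exists precisely when $N+r$ equals $p$ or is prime to $p$, and that
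it always lifts to characteristic zero. If $N+r=p$, it is a twist of
$\text{Ver}_p(SL_N)$, and no lifting over the Witt vectors exists
(Cor. 6.3). Since $R$ may be Artinian, we also obtain all the deformation
rings (Cor. 6.4).\smallskip

In section 2 we fix notation and introduce the ring of coefficients. In section 3
we realize over that ring the path representations of Hoefsmit and Wenzl,
with their Markov trace \cite{H}, \cite{W}. The formulas are known. What we need
is that all their denominators and weights are invertible, so we give
proofs.\smallskip

In section 4 we construct the model categories, by identifying the
determinant with the unit object, as is done over ${\mathbb C}$ in \cite{B}.
\smallskip

In section 5 we start from an arbitrary category. The Hecke relations and
the comparison of Markov traces follow the outline of \cite{KW}, see also
\cite{TW}. The parameter, however, is determined by a recursion along hook
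diagrams, which uses neither duality nor any division (Lemma 5.1). The left
inverse defined by the determinant, and the passage from endomorphisms of
tensor powers to all intertwiners, are taken from the characterizations of
$\text{Rep}\,SU(d)$ by Doplicher and Roberts \cite{DR} and of
$\text{Rep}\,S_\mu U(d)$ by Pinzari \cite{P}. The role of positivity in those
papers is played here by the invertibility of a Gram matrix.\smallskip

Section 6 contains the classification and its consequences.

\end{section}

\begin{section}{Preliminaries on the fusion rules and the Hecke algebra}

Throughout, $N\geq2$, $r\in\{2,3,\dots,\infty\}$ and $\ell=N+r$. For
$\ell=\infty$, a congruence modulo $\ell$ means an equality. $R$ is a
commutative local ring with maximal ideal ${\mathfrak m}$.

Let $\Lambda_n$ be the set of Young diagrams $\lambda$ with $n$ boxes, at most
$N$ rows and $\lambda_1-\lambda_N\leq r$. These diagrams label the simple
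objects of the complex Verlinde category of $SL(N)$ at level $r$ \cite{AP}, or
of $\text{Rep}\,SL_N({\mathbb C})$ if $r=\infty$. Two diagrams give the same
label when they differ by columns of length $N$. The fusion ring is
commutative. For $\lambda\in\Lambda_n$ and $1\leq m\leq N$ it satisfies the
Pieri rule \cite{GW}
$$X_\lambda\otimes X_{(1^m)}\simeq\bigoplus_\nu X_\nu,\eqno(2.1)$$
where $\nu\in\Lambda_{n+m}$ runs over the diagrams obtained by adding to
$\lambda$ $m$ boxes in distinct rows.\medskip

\noindent{\bf 2.1 Definition} A {\sl category of type $(N,r)$ over $R$} is an
additive $R$--linear monoidal category with an object $X_\lambda$ for each
label, such that $X_\emptyset$ is the unit, every object is a finite direct sum
of $X_\lambda$'s, $\text{End}(X_\lambda)=R$, there are no nonzero arrows
between objects with different labels, and the products $X_\lambda\otimes X_\mu$
decompose according to the above fusion rules. An {\sl equivalence} is an
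$R$--linear monoidal equivalence preserving the labels.\medskip

Since $R$ is local, idempotents split in such a category. We may and shall assume
it strict. We write $X=X_{(1)}$, $X^n$ for its tensor powers and $1_n$ for the
identity of $X^n$.

It is convenient to view diagrams as configurations of particles, as in
\cite{Po}. Put $x_i=\lambda_i-i+1$. Then $x_1>\dots>x_N>x_1-\ell$, so the $x_i$
occupy $N$ distinct sites modulo $\ell$. A box can be added to row $i$ exactly
when the site $x_i+1$ is empty. We call this a {\sl step} of {\sl content}
$x_i$ modulo $\ell$. A {\sl path} is a sequence of steps. Every
$\lambda\in\Lambda_n$ is reached by a path from $\emptyset$, as one sees by
repeatedly shortening the last row of maximal length.

Between two steps of content $c$ there must be one of content $c-1$ and one of
content $c+1$. Hence three consecutive steps have distinct contents. Call two of
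them {\sl adjacent} if their contents differ by $\pm1$. The state of the site
$c+1$ dictates which of two steps of contents $c$, $c+1$ comes first. Therefore a
reordering of two or three consecutive steps is a path if and only if it
preserves the order of each adjacent pair. Consecutive steps of contents
$c,c+1$ lie in the same row, those of contents $c,c-1$ in different rows.

The $P_m$ of the introduction are the polynomials of Jones \cite{J}. Set
$$A={\mathbb Z}[\gamma,\gamma^{-1},P_m^{-1}\ (0<m<\ell)]/(P_\ell),$$
with no relation if $\ell=\infty$. Let $K={\mathbb C}$ and $q=e^{\pi i/\ell}$
if $\ell$ is finite. Otherwise let $K={\mathbb Q}(q)$, with $q$ an indeterminate.
Write $[m]=(q^m-q^{-m})/(q-q^{-1})$ and $\delta=[2]$.\medskip

\noindent{\bf 2.2 Lemma} {\sl The assignment $\gamma\mapsto\delta^{-2}$ embeds
$A$ in $K$, and takes $P_m$ to $[m]/\delta^{m-1}$.}\medskip

\noindent{\bf Proof} The formula for $P_m$ follows from the recursion, and the
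embedding is clear for $\ell=\infty$. Put $t=\gamma^{-1}-2$, and let $\Psi_d$ be the
minimal polynomial of $2\cos(2\pi/d)$. Comparing the roots of two monic
polynomials in $t$ gives
$$\gamma^{-\lfloor (m-1)/2\rfloor}P_m=\prod_{d|m,\ d\geq3}\Psi_d(t).\eqno(2.2)$$
The factors with $d<\ell$ are invertible in $A$. So $A$ is a localization of
${\mathbb Z}[t]/(\Psi_\ell)={\mathbb Z}[2\cos(2\pi/\ell)]$ at nonzero elements.
\medskip

Identities between matrices over $A$ can therefore be checked over $K$. For
$d\not\equiv0$ modulo $\ell$ put
$$\alpha(d)=\frac{[d+1]}{\delta[d]}.$$
This depends only on $d$ modulo $\ell$. We have $\alpha(d)=P_{d+1}/P_d$ for
$0<d<\ell$, and $\alpha(d)+\alpha(-d)=1$. Thus $\alpha(d)\in A$,
$\alpha(1)=1$, $\alpha(-1)=0$, and $\alpha(d)$ is invertible unless
$d\equiv-1$. Moreover
$$\alpha(d)-\alpha(d')=\frac{[d'-d]}{\delta[d][d']}.\eqno(2.3)$$
For $d\not\equiv d'$ the right hand side is, up to sign, a power of $\gamma$ times a
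ratio of invertible $P_m$'s, so it is invertible in $A$. Clearing denominators
gives, for $u=\alpha(a)$, $w=\alpha(b)$, $v=\alpha(a+b)$,
$$uw+v-uv-vw=\gamma.\eqno(2.4)$$
We shall also use, for integers $y_1,\dots,y_m$ distinct modulo $\ell$,
$$\sum_{i=1}^m\prod_{j\neq i}\frac{[y_i-y_j+1]}{[y_i-y_j]}=[m].\eqno(2.5)$$
This says that the residues of
$\xi^{-1}\prod_j(q\xi-q^{2y_j-1})/(\xi-q^{2y_j})$ on the projective line add
up to zero.

The Hecke algebra $H_n$, over a commutative ring with a given element $\gamma$,
is generated by idempotents $e_1,\dots,e_{n-1}$, with $e_ie_j=e_je_i$ for
$|i-j|>1$ and
$$e_ie_{i+1}e_i-\gamma e_i=e_{i+1}e_ie_{i+1}-\gamma e_{i+1}.\eqno(2.6)$$
Induction on $n$ shows that $H_{n+1}$ is spanned by the elements $h$ and
$he_nh'$, with $h,h'\in H_n$. Consequently, for a given scalar $z$, there is at
most one family of linear functionals $\omega$ on the $H_n$, compatible with the
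natural maps $H_n\to H_{n+1}$, such that
$$\omega(1)=1,\qquad\omega(he_nh')=z\,\omega(hh'),\quad h,h'\in H_n.\eqno(2.7)$$
We denote by $\sigma$ the shift $e_i\mapsto e_{i+1}$. Over $K$, the elements
$g_i=\delta e_i-q^{-1}$ are invertible and satisfy the braid relations. Hence
conjugation by $g_1\cdots g_n$ takes $h\in H_n$ to $\sigma(h)$.

\end{section}

\begin{section}{The model Hecke category}

For $\lambda\in\Lambda_n$ let $V_\lambda$ be the free $A$--module with basis
$v_t$ indexed by the paths from $\emptyset$ to $\lambda$. Set
$M_n=\bigoplus_{\lambda\in\Lambda_n}\text{End}_A(V_\lambda)$, with matrix units
$E_{t,t'}$, and $E_t=E_{t,t}$. We embed $M_n$ in $M_{n+1}$ by letting it act on
the first $n$ steps. If $t$ has contents $c_1,\dots,c_n$, define
$$e_iv_t=\alpha(c_i-c_{i+1})(v_t+v_{s_it}).\eqno(3.1)$$
Here $s_i$ interchanges the steps $i$ and $i+1$, and $v_{s_it}=0$ if they are
adjacent.\medskip

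\noindent{\bf 3.1 Lemma} {\sl Formula $(3.1)$ defines a surjective
homomorphism $\pi:H_n\to M_n$ of $A$--algebras.}\medskip

\noindent{\bf Proof} The $e_i$ are idempotent because $\alpha(d)+\alpha(-d)=1$,
and distant ones commute. To prove $(2.6)$, fix three consecutive steps of a
path, numbered $1,2,3$. Let $U$ be the free module on all six of their orderings,
with $e_1,e_2$ acting by $(3.1)$ and no term discarded. Put
$u=\alpha(c_1-c_2)$, $v=\alpha(c_1-c_3)$, $w=\alpha(c_2-c_3)$. Then
$$e_1e_2e_1v_{123}=u(uw+v-uv)(v_{123}+v_{213})
+uvw(v_{132}+v_{312}+v_{231}+v_{321}).$$
By $(2.4)$, $e_1e_2e_1-\gamma e_1$ takes $v_{123}$ to $uvw$ times the sum of the
six basis vectors. The same computation gives the same result for
$e_2e_1e_2-\gamma e_2$. It applies to every ordering, so $(2.6)$ holds on $U$.

Let $U'$ be spanned by the orderings which preserve each pair occurring in the
given path in the order $c,c+1$. Let $U''\subset U'$ be spanned by those which
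reverse some pair occurring in the order $c,c-1$. Both are invariant, since
$\alpha(-1)=0$. The reorderings which are paths form a basis of $U'/U''$, and
the action there is $(3.1)$. This proves $(2.6)$.

Assume inductively that the image contains $M_{n-1}$. For a path $s$ of length
$n-1$,
$$E_se_{n-1}E_s=\sum_t\alpha(c_{n-1}-c_n)E_t,$$
where $t$ runs over the extensions of $s$. By $(2.3)$ the coefficients have
invertible differences, so Lagrange interpolation shows that every $E_t$ is in
the image. So is $E_{t,t'}$, whenever $t$ and $t'$ agree in their last two
diagrams. Finally, let $\lambda\neq\lambda'$ in $\Lambda_{n-1}$ both lead to
$\nu$. These two steps are not adjacent, so
$\mu=\lambda\cap\lambda'\in\Lambda_{n-2}$. The operator $e_{n-1}$ has invertible
entries between a path ending in $\mu,\lambda,\nu$ and the corresponding one
ending in $\mu,\lambda',\nu$. Thus all matrix units are in the image.\medskip

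For $\lambda\in\Lambda_n$ set
$$w_\lambda=[N]^{-n}\prod_{i<j}\frac{[x_i-x_j]}{[j-i]},$$
and define a trace on $M_n$ by $\omega=\sum_\lambda w_\lambda\text{Tr}_{V_\lambda}$.
Define $\Phi:M_{n+1}\to M_n$ as follows. If $t,t'$ both end in $\lambda,\nu$, and
$s,s'$ are obtained by deleting their last step, then
$\Phi(E_{t,t'})=(w_\nu/w_\lambda)E_{s,s'}$. The other matrix units are sent to
$0$.\medskip

\noindent{\bf 3.2 Lemma} {\sl The $w_\lambda$ are invertible elements of $A$.
The map $\Phi$ is a unital $M_n$--bimodule map, $\omega\circ\Phi=\omega$, and
$\Phi(e_n)=\alpha(-N)1$. In particular $\omega\circ\pi$ satisfies $(2.7)$ with
$z=\alpha(-N)$.}\medskip

\noindent{\bf Proof} For a step $\lambda\to\nu$ in row $i$,
$$\frac{w_\nu}{w_\lambda}=\frac1{[N]}\prod_{j\neq i}\frac{[x_i-x_j+1]}{[x_i-x_j]}
=\frac1{P_N}\prod_{j\neq i}\alpha(x_i-x_j).$$
The right hand side is invertible in $A$ if the site $x_i+1$ is empty, and is
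zero otherwise. Since $w_\emptyset=1$, the weights are invertible, and $(2.5)$
gives $\Phi(1)=1$. The bimodule property and $\omega\circ\Phi=\omega$ are
immediate.

The off-diagonal entries of $e_n$ are annihilated by $\Phi$. Consider a path
whose last step, in row $k$, ends at $\lambda$. That step has content $x_k-1$.
So the corresponding entry of $\Phi(e_n)$ is
$$\frac1{[N]}\sum_{i=1}^N\alpha(x_k-1-x_i)\prod_{j\neq i}
\frac{[x_i-x_j+1]}{[x_i-x_j]}.$$
The term $i=k$ vanishes. For $i\neq k$ we have
$\alpha(x_k-1-x_i)=[x_i-x_k]/(\delta[x_i-x_k+1])$, which cancels the factor
$j=k$. By $(2.5)$ the entry is $[N-1]/(\delta[N])=\alpha(-N)$.\medskip

Over $K$ the shift is a conjugation, and $M_{n+1}$ is torsion free. So $\sigma$
takes $\ker\pi$ into $\ker\pi$, and descends to the algebras $M_n$. We obtain a
strict monoidal category ${\cal P}$ over $A$. Its objects are the powers $Y^n$ of
an object $Y$, with $\text{End}(Y^n)=M_n$ and no nonzero arrows between different
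powers. The tensor product is $h\otimes h'=h\sigma^n(h')$ for $h\in M_n$. We
adjoin direct sums and images of idempotents, and write $Y_\lambda$ for the image
of $E_t$, where $t$ is any path to $\lambda$.

\end{section}

\begin{section}{The determinant and the model categories}

For $m\leq N$ let $f_m\in M_m$ be the matrix unit of the only path to $(1^m)$.
We write $f=f_N$, $f^{(j)}=\sigma^j(f)$, $D=Y_{(1^N)}$ and
$$u_n=f^{(0)}f^{(1)}\cdots f^{(n)}:Y^n\otimes D\to D\otimes Y^n.$$
Clearly $u_{n+m}=(u_n\otimes1_m)(1_n\otimes u_m)$. The element
$\rho=[N]^{-2}=\gamma^{N-1}P_N^{-2}$ is invertible in $A$.\medskip

\noindent{\bf 4.1 Lemma} {\sl
\begin{description}
\item{\rm a)} The map $h\mapsto f\otimes h$ is an isomorphism from $M_n$ onto
$\text{\rm End}(D\otimes Y^n)$, and $D\otimes Y_\lambda\simeq Y_{\lambda+(1^N)}$.
\item{\rm b)} $\Phi(f)=\rho f_{N-1}$, $f^{(0)}f^{(1)}f^{(0)}=\rho f^{(0)}$ and
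$f^{(1)}f^{(0)}f^{(1)}=\rho f^{(1)}$.
\item{\rm c)} $u_n$ is an isomorphism, and $u_n(h\otimes f)=(f\otimes h)u_n$ for
$h\in M_n$.
\item{\rm d)} $u_N(f\otimes f)=\gamma^{N(N-1)/2}P_N^{-N}\,f\otimes f$.
\end{description}}\medskip

\noindent{\bf Proof} a) Paths starting at $(1^N)$ are obtained from paths starting
at $\emptyset$ by adding $1$ to all contents. This does not affect $(3.1)$.

b) Formula $(3.1)$ gives
$f_{N-1}e_{N-1}f_{N-1}=\alpha(1-N)f_{N-1}+\alpha(N-1)f$. Applying $\sigma^j$ and
then $\Phi$, and using $(2.3)$, we get
$$\Phi(f^{(j)})=\frac{\alpha(-N)-\alpha(1-N)}{\alpha(N-1)}\,\sigma^j(f_{N-1})
=\rho\,\sigma^j(f_{N-1}).$$
All the $e_i$ act as $1$ on $V_{(1^{N-1})}$ and on $V_{(1^N)}$, so
$f\sigma(f_{N-1})=f$. Hence $\Phi(u_n)=\rho u_{n-1}$, and
$$\omega(u_n)=\rho^n\omega(f)=\rho^n[N]^{-N}.\eqno(4.1)$$
Only one step leaves $(1^N)$, so $f^{(0)}$ has rank one in $M_{N+1}$. Over $K$,
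$f^{(1)}$ is conjugate to it by $\beta=g_1\cdots g_N$. Therefore the two triple
products are multiples of $f^{(0)}$ and $f^{(1)}$, and $(4.1)$ with $n=1$ gives
the scalar.

c) By b), $u_1$ is invertible, hence so is $u_n$. The space $f^{(0)}M_{N+1}f^{(1)}$
becomes one dimensional over $K$, so $u_1$ is a multiple of $\beta^{-1}f^{(1)}$.
Then $u_n$ is a multiple of $bf^{(n)}$, where
$b=\beta^{-1}\sigma(\beta^{-1})\cdots\sigma^{n-1}(\beta^{-1})$. This braid
interchanges a block of $n$ strands with a block of $N$ strands, so
$bg_i=g_{N+i}b$ for $i<n$. The claim follows.

d) By a) and c), $u_N(f\otimes f)=c\,f\otimes f$ for some $c\in A$, and
$\omega(f\otimes f)=w_{(2^N)}=[N]^{-2N}$. Since $\omega$ is a trace,
$\omega(u_N)=\omega(u_Nf^{(N)}f^{(0)})=c[N]^{-2N}$. By $(4.1)$, $c=[N]^{-N}$,
which is the stated value.\medskip

\noindent{\bf 4.2 Definition} A pair $(\gamma,\tau)\in R^2$ is {\sl admissible}
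if $\gamma$ and $P_m(\gamma)$, $0<m<\ell$, are invertible,
$\tau^N=\gamma^{N(N-1)/2}$ and, for finite $\ell$, $P_\ell(\gamma)=0$.\medskip

Fix an admissible pair. It makes $R$ an $A$--algebra. Let ${\cal P}_R$ be obtained
from ${\cal P}$ by extending scalars and splitting idempotents. As $R$ is local,
its objects are finite sums of the $Y_\lambda$. Put $\kappa=\tau/P_N(\gamma)$. By
Lemma 4.1 c), the arrows $\kappa^{-n}u_n$ extend to natural isomorphisms
$\theta_Z:Z\otimes D\to D\otimes Z$, and by d)
$$\theta_{Z\otimes Z'}=(\theta_Z\otimes1)(1\otimes\theta_{Z'}),\qquad
\theta_D=1_{D\otimes D}.\eqno(4.2)$$

We define a category ${\cal C}(\gamma,\tau)$ with the same objects as
${\cal P}_R$ and with
$$\text{Hom}(Z,W)=\bigoplus_{j\in{\mathbb Z}}\ \varinjlim_a\
\text{Hom}_{{\cal P}_R}(Z\otimes D^a,W\otimes D^{a+j}).$$
The connecting maps are $\varphi\mapsto\varphi\otimes1_D$. They are bijective by
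Lemma 4.1 a) and c). Arrows are composed after choosing representatives with
matching exponents. Let $\theta^a_Z:Z\otimes D^a\to D^a\otimes Z$ be the iterate
of $\theta_Z$. The tensor product of the classes of
$\varphi:Z\otimes D^a\to W\otimes D^b$ and
$\psi:Z'\otimes D^{a'}\to W'\otimes D^{b'}$ is the class of
$$(1_W\otimes\theta^b_{W'}\otimes1)^{-1}(\varphi\otimes\psi)
(1_Z\otimes\theta^a_{Z'}\otimes1).\eqno(4.3)$$

\noindent{\bf 4.3 Proposition} {\sl ${\cal C}(\gamma,\tau)$ is a monoidal
category. The module $\text{\rm Hom}(Y_\lambda,Y_\mu)$ is generated freely by an
isomorphism if $\lambda$ and $\mu$ have the same label, and is zero otherwise. The
fusion rules do not depend on $R$, $\gamma$ or $\tau$.}\medskip

\noindent{\bf Proof} Replacing $\psi$ by $\psi\otimes1_D$ tensors $(4.3)$ with
$1_D$. Replacing $\varphi$ by $\varphi\otimes1_D$ has the same effect, because
naturality and $(4.2)$ give
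$$(\theta_{W'}\otimes1)^{-1}(1_D\otimes\psi)(\theta_{Z'}\otimes1)=\psi\otimes1_D.$$
So the product is well defined. It respects composition, since the intermediate
$\theta$'s cancel, and it is associative by $(4.2)$. The second assertion follows
from $Y_\lambda\otimes D\simeq Y_{\lambda+(1^N)}$. Finally, the multiplicity of
$Y_\nu$ in $Y_\lambda\otimes Y_\mu$ in ${\cal P}_R$ is the rank of an idempotent
matrix over the domain $A$, and this is unchanged by extension of scalars.\medskip

We shall see in section 6 that these fusion rules are the expected ones.

\end{section}

\begin{section}{Hecke idempotents in a category of type $(N,r)$}

Let now ${\cal C}$ be any category of type $(N,r)$ over $R$. Since $r\geq2$, we have
$X^2\simeq X_{(2)}\oplus X_{(1,1)}$. Let $e$ be the projection onto the second
summand, and $e_i\in\text{End}(X^n)$ its translates. For $m\leq N$, let
$f_m\in\text{End}(X^m)$ be the projection onto $X_{(1^m)}$, which occurs once. Put
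$f_{N+1}=0$. Choose $S:1\to X^N$ and $S':X^N\to1$ with $S'S=1$ and $SS'=f_N$.

Fix decompositions of all the products $X_\lambda\otimes X$. If $\nu$ has $m$
more boxes than $\lambda$, the module
$$V(\lambda,\nu)=\text{Hom}(X_\nu,X_\lambda\otimes X^m)$$
then has a basis indexed by the paths from $\lambda$ to $\nu$. In this basis $e_i$
changes only the diagram between steps $i$ and $i+1$, by the matrix of $e$ on the
corresponding two step module. By $(2.1)$, on a two step module $e$ is zero if the
two boxes lie in one row, and has rank one otherwise.

In particular $e_1$ and $e_2$ are idempotents of rank one on
$V(\emptyset,(2,1))$, a module of rank two. We define the {\sl invariants}
$\gamma$, $\tau$ of ${\cal C}$ by
$$\gamma=\text{Tr}_{V(\emptyset,(2,1))}(e_1e_2),\qquad
\kappa1_X=(S'\otimes1_X)(1_X\otimes S),\qquad\tau=P_N(\gamma)\kappa.$$
They do not depend on the choices, and are preserved by equivalences.

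For idempotents of rank one, $e_1e_2e_1=\text{Tr}(e_1e_2)e_1$. On the summand
$X_{(3)}$ of $X^3$ both $e_i$ are $0$, and on $X_{(1^3)}$ both are $1$. So, with
$\bar e_i=1-e_i$,
$$e_1e_2e_1-\gamma e_1=e_2e_1e_2-\gamma e_2=(1-\gamma)f_3,\eqno(5.1)$$
$$\bar e_1\bar e_2\bar e_1-\gamma\bar e_1=(1-\gamma)h_3,\eqno(5.2)$$
where $h_3$ is the projection onto $X_{(3)}$, zero if $r=2$. By $(5.1)$ we have
homomorphisms $\pi_{\cal C}:H_n\to\text{End}(X^n)$.

For $2\leq d<\ell$ consider the hook $\mu_d$ with $d-1$ boxes given by
$(1^{d-1})$ if $d\leq N$, and by $(d-N+1,1^{N-2})$ if $d\geq N$. Starting from
$\mu_d$, add a box at the foot of the first column and then a box in the first
row. Let $b_d$ be the diagonal entry of $e$ at this path, and put $b_1=0$. If
$d<\ell-1$, the two boxes can also be added in the opposite order. The diagonal
entry there is $1-b_d$, since $e$ has trace $1$. If $d=\ell-1$ they cannot, so
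$$b_{\ell-1}=1\quad\text{for finite }\ell.\eqno(5.3)$$

\noindent{\bf 5.1 Lemma} {\sl $(1-b_d)\,b_{d+1}=\gamma$ for $1\leq d<\ell-1$.}
\medskip

\noindent{\bf Proof} On $V(\emptyset,(2,1))$, $e_1$ is the coordinate projection
onto the path through $(1,1)$. So $\gamma=b_2$, which is the case $d=1$.

Let $2\leq d<N$. Add to $\mu_d$ a box $a$ in the first row and boxes $c$, $c'$ in
rows $d$, $d+1$, obtaining $\nu$. The module $V(\mu_d,\nu)$ has the basis
$acc'$, $cac'$, $cc'a$. Let $n_3$, $n_{21}$, $n_{111}$ be the multiplicities of
$X_\nu$ in the products of $X_{\mu_d}$ with the three possible types of summands of $X^3$.
The rank of the module is $n_3+2n_{21}+n_{111}=3$. The rank of $e_1$ is
$n_{21}+n_{111}=2$, and $n_{111}=1$ by $(2.1)$. Hence $n_3=0$, so $h_3$ acts as
zero. Now $\bar e_1$ has rank one and is supported on the first two paths, while
$\bar e_2$ is supported on the last two. By $(5.2)$,
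$\gamma=\text{Tr}(\bar e_1\bar e_2)$. This is the product of the diagonal entries
of $\bar e_1$ and $\bar e_2$ at $cac'$, which are $1-b_d$ and $b_{d+1}$.

Let $N\leq d<\ell-1$. Add to $\mu_d$ two boxes $a$, $a'$ in the first row and a box
$c$ in row $N$. The paths are $caa'$, $aca'$ and, if $d<\ell-2$, $aa'c$. By $(2.1)$,
$f_3$ acts as zero. The idempotent $e_1$ has rank one and is supported on the
first two paths, while $e_2$ is supported on the paths other than the first. By
$(5.1)$, $\gamma=\text{Tr}(e_1e_2)$. This is the product of the diagonal entries
of $e_1$ and $e_2$ at $aca'$, which are again $1-b_d$ and $b_{d+1}$.\medskip

Define $\Phi:\text{End}(X^{n+1})\to\text{End}(X^n)$ by
$$\Phi(T)=(1_n\otimes S')(T\otimes1_{N-1})(1_n\otimes S).$$
It is a unital $\text{End}(X^n)$--bimodule map, and
$\Phi(1_X\otimes T)=1_X\otimes\Phi(T)$. So $\Phi(e_n)$ is a scalar $z$ independent
of $n$. Decomposing $X_{(1^m)}\otimes X$ gives
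$$f_me_mf_m=b_mf_m+(1-b_m)f_{m+1},\qquad1\leq m\leq N.$$
Applying $\Phi$ for $m=N$ and for $m=N-1$, we find
$$z=b_N,\qquad(1-b_{N-1})\Phi(f_N)=(b_N-b_{N-1})f_{N-1}.\eqno(5.4)$$

Let $\bar X$ be the image of $f_{N-1}$. The unit occurs once in each of $X^N$,
$X\otimes\bar X$ and $\bar X\otimes X$. So $S$ and $S'$ factor through the last two
objects, and generate the modules of arrows from and to the unit. Consider the
scalars
$$\eta=(S'\otimes1_{\bar X})(1_{\bar X}\otimes S),\qquad
\eta'=(1_{\bar X}\otimes S')(S\otimes1_{\bar X}).$$
By the definition of $\Phi$,
$$\Phi(f_N)=\eta\eta'f_{N-1}.\eqno(5.5)$$

\noindent{\bf 5.2 Lemma} {\sl If $r$ is finite, or if ${\cal C}$ is rigid, then
$\gamma$ is invertible. If $\gamma$ is invertible, so are the $P_m(\gamma)$ for
$0<m<\ell$; moreover $P_\ell(\gamma)=0$ for finite $\ell$, and
$z=\alpha(-N)$.}\medskip

\noindent{\bf Proof} Suppose $\gamma\in{\mathfrak m}$. By Lemma 5.1 and induction,
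all the $b_d$ lie in ${\mathfrak m}$. For finite $r$ this contradicts $(5.3)$. In
any case, $(5.4)$ and $(5.5)$ give $\eta\eta'\in{\mathfrak m}$. If ${\cal C}$ is
rigid, both duals of $X$ are isomorphic to $\bar X$ by $(2.1)$. The evaluations and
coevaluations are then multiples of $S'$ and $S$. So the duality equations force
$\eta$ and $\eta'$ to be invertible, a contradiction.

Let $\gamma$ be invertible. By Lemma 5.1, so is $1-b_d$ for $d<\ell-1$. Put
$p_1=1$ and $p_{d+1}=(1-b_d)p_d$. Then $p_2=1$ and
$$p_{d+2}=p_{d+1}-b_{d+1}(1-b_d)p_d=p_{d+1}-\gamma p_d,$$
so $p_d=P_d(\gamma)$. These elements are invertible for $d<\ell$, and
$p_\ell=0$ by $(5.3)$. Finally, $R$ is now an $A$--algebra, and
$z=b_N=1-p_{N+1}/p_N=\alpha(-N)$.\medskip

\noindent{\bf 5.3 Theorem} {\sl Assume $\gamma$ invertible. There is a monoidal
functor $F:{\cal P}_R\to{\cal C}$ with $F(Y)=X$ and $F(e_i)=e_i$. It is bijective on
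each $\text{\rm End}(Y^n)$, and $F(Y_\lambda)\simeq X_\lambda$.}\medskip

\noindent{\bf Proof} Write $M_n$ and $H_n$ for the algebras over $R$. Both $M_n$ and
$\text{End}(X^n)$ are free of the same rank $s$, the sum over $\lambda\in\Lambda_n$ of the
squares of the numbers of paths to $\lambda$. Iterating $\Phi$ gives a functional
$\omega_{\cal C}$ on $\text{End}(X^n)$. By Lemmas 3.2 and 5.2,
$\omega_{\cal C}\circ\pi_{\cal C}$ and $\omega\circ\pi$ satisfy $(2.7)$ with the same
$z$. Hence they are equal.

The form $\omega(ab)$ on $M_n$ is unimodular, since the weights are invertible, and
$\pi$ is onto. It follows that $\ker\pi_{\cal C}\subset\ker\pi$. Choose
$h_1,\dots,h_s\in H_n$ whose images form a basis of $M_n$. The invertible matrix
$(\omega(\pi(h_ih_j)))$ is the Gram matrix of the elements $\pi_{\cal C}(h_i)$ for
the bilinear form $\omega_{\cal C}(ab)$. So the matrix of their coordinates in a basis of
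$\text{End}(X^n)$ has invertible determinant, and they form a basis as well. Thus
$\pi_{\cal C}$ is onto, and $\pi$ induces an isomorphism $\text{End}(X^n)\to M_n$.
The inverses of these isomorphisms preserve the $e_i$, hence tensor products, and
define $F$.

It remains to compare the labels, by induction on $n\geq2$. Since $R$ is local, $F$
takes the block $\nu$ of $M_n$ to a block $\nu'$ of $\text{End}(X^n)$. By the inductive
hypothesis, $\nu$ and $\nu'$ have the same predecessors in $\Lambda_{n-1}$. If there
are two distinct ones, both diagrams equal their union. Otherwise let $\lambda$ be the
only predecessor, and choose a step $\mu\to\lambda$, of content $c$. The steps from
$\lambda$ to $\nu$ and to $\nu'$ must be adjacent to it, so each has content $c+1$ or
$c-1$. Both in ${\cal P}_R$ and in ${\cal C}$, $e_{n-1}$ acts on the corresponding paths
as $0$ in the first case and as $1$ in the second. Hence $\nu'=\nu$.

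\end{section}

\begin{section}{The classification}

We first show that the second invariant is subject to one equation, and that duals
exist.\medskip

\noindent{\bf 6.1 Proposition} {\sl Let ${\cal C}$ be of type $(N,r)$ over $R$, with
$\gamma$ invertible. Then $(\gamma,\tau)$ is admissible and ${\cal C}$ is rigid.}
\medskip

\noindent{\bf Proof} By Theorem 5.3, the relations of Lemma 4.1 hold in ${\cal C}$. Since
$F(f)=SS'$, we have $F(u_1)(1_X\otimes S)=\kappa\,S\otimes1_X$. Iterating,
$$F(u_n)(1_n\otimes S)=\kappa^n\,S\otimes1_n.\eqno(6.1)$$
Take $n=N$ and compose with $S$. Lemma 4.1 d) gives
$\kappa^N=\gamma^{N(N-1)/2}P_N(\gamma)^{-N}$. Together with Lemma 5.2, this is
admissibility.

Let $\kappa'$ be the scalar $(1_X\otimes S')(S\otimes1_X)$. Lemma 4.1 b) gives
$\kappa\kappa'=\rho$. By $(5.4)$ and $(5.5)$, with $b_d=\alpha(-d)$, we also have
$\eta\eta'=\rho$. Thus all four scalars are invertible. The pair
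$$S:1\to X\otimes\bar X,\qquad\kappa'^{-1}S':\bar X\otimes X\to1$$
satisfies the duality equation on $X$. The corresponding endomorphism of $\bar X$ is
then idempotent. It equals $\kappa'^{-1}\eta$, which is invertible, so it is the identity.
The same argument with $\kappa$ and $\eta'$ gives the dual on the other side. Every object
is a summand of a sum of powers of $X$, so ${\cal C}$ is rigid.\medskip

\noindent{\bf 6.2 Theorem} {\sl Let $R$ be a commutative local ring, $N\geq2$ and
$2\leq r\leq\infty$. For every admissible pair, ${\cal C}(\gamma,\tau)$ is a rigid
category of type $(N,r)$ with invariants $(\gamma,\tau)$. Conversely, let ${\cal C}$ be
of type $(N,r)$ over $R$, and assume it rigid if $r=\infty$. Then its invariants are
admissible and ${\cal C}$ is equivalent to ${\cal C}(\gamma,\tau)$. Hence the invariants
give a bijection between equivalence classes of such categories and admissible pairs.}
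\medskip

\noindent{\bf Proof} We begin with the converse. The invariants are admissible by Lemma
5.2 and Proposition 6.1. Take $F$ as in Theorem 5.3, and regard $S$ as an isomorphism
$1\to F(D)$ with inverse $S'$. Extend $F$ to ${\cal C}(\gamma,\tau)$ by sending the class of
$\varphi:Z\otimes D^a\to W\otimes D^b$ to
$$(1_{F(W)}\otimes S'^{\otimes b})\,F(\varphi)\,(1_{F(Z)}\otimes S^{\otimes a}).$$
This is independent of the representative and respects composition. By $(6.1)$,
$F(\theta_Z)(1\otimes S)=S\otimes1$ for all $Z$, so it also respects the product $(4.3)$.
The extended functor takes $Y_\lambda$ to $X_\lambda$, up to isomorphism. By Proposition 4.3 it is an
equivalence.

Apply this to the complex category which defines the fusion rules. We see that one of the
categories ${\cal C}(\gamma,\tau)$ is of type $(N,r)$. By Proposition 4.3, all of them are.

It remains to compute their invariants. By $(3.1)$, the trace of $e_1e_2$ on $V_{(2,1)}$ is
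$\alpha(-2)=\gamma$. For $S$ we may take the class of the identity $1\otimes D\to D$. By
$(4.3)$, $1_Y\otimes S$ is represented by the identity of $Y\otimes D$, and
$S\otimes1_Y$ by $\theta_Y=\kappa^{-1}u_1$, where $\kappa=\tau/P_N(\gamma)$. Therefore
$(f\otimes1_Y)(1_Y\otimes S)=\kappa\,S\otimes1_Y$, and the second invariant is $\tau$.
Rigidity follows from Proposition 6.1.\medskip

\noindent{\it Remark} For $R={\mathbb C}$ and rigid ${\cal C}$ this is the theorem of
\cite{KW}. The construction of ${\cal C}(\gamma,\tau)$ commutes with extension of scalars.
So, over a field, the subfield generated by $\gamma$ and $\tau$ is the smallest one over
which ${\cal C}$ has a form of type $(N,r)$.\medskip

From now on $k$ is an algebraically closed field of characteristic $p>0$, and $W(k)$ is its
ring of Witt vectors. Write $N=p^aN'$ with $N'$ prime to $p$, and let $\phi$ be Euler's
function.\medskip

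\noindent{\bf 6.3 Corollary} {\sl Let $r$ be finite.
\begin{description}
\item{\rm a)} If $p$ does not divide $\ell$, there are exactly $N'\phi(\ell)/2$ categories
of type $(N,r)$ over $k$, up to equivalence. Each lifts to $W(k)$.
\item{\rm b)} If $\ell=p$, there are exactly $N$, the twists of $\text{\rm Ver}_p(SL_N)$ by
the classes in $H^3({\mathbb Z}/N,k^\times)$. Each lifts to $W(k)[\zeta_p]$, with $\zeta_p$
a primitive $p$--th root of unity, and none lifts to $W(k)/p^2$.
\item{\rm c)} If $p$ is a proper divisor of $\ell$, there are none.
\end{description}
A rigid category of type $(N,\infty)$ exists over $k$ if and only if $k$ is not algebraic
over ${\mathbb F}_p$.}\medskip

\noindent{\bf Proof} Any $\gamma\in k^\times$ can be written $\gamma=(q+q^{-1})^{-2}$, where
now $q\in k^\times$. The element $Q=q^2\neq-1$ is unique up to inversion, and
$$P_m(\gamma)=(1+Q+\dots+Q^{m-1})/(1+Q)^{m-1}.$$
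The least $m>0$ for which this vanishes is the order of $Q$ if $Q\neq1$, and is $p$ if
$Q=1$. The possible values of $\tau$ are $\zeta(q+q^{-1})^{1-N}$, with $\zeta^N=1$. Since
$\ell\geq4$ and $N<\ell$, the counts follow, as does the last assertion.

In case a), the Teichm\"uller representatives of $q$ and $\zeta$ give an admissible pair over
$W(k)$. In case b), take $q=1$ and lift it to $\zeta_p$. A lifting to $W(k)/p^2$ would
provide, by $(2.2)$, a root of $\Psi_p$ of the form $2+s$ with $s$ divisible by $p$. But
$\Psi_p(2+s)$ is an Eisenstein polynomial in $s$, of degree $(p-1)/2\geq2$, so it has no such
root.

Finally, $\text{Ver}_p(SL_N)$ is of type $(N,p-N)$ by \cite{GM}, and is graded by
${\mathbb Z}/N$. Twist its associativity by the cocycle
$(i,j,j')\mapsto\zeta^{i\lfloor(j+j')/N\rfloor}$, $0\leq i,j,j'<N$. This does not change
$\gamma$. It multiplies the associator between $X\otimes X^N$ and $X^N\otimes X$, and hence
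$\tau$, by $\zeta^{\pm1}$. So the twists exhaust the $N$ classes.\medskip

A {\sl deformation} of ${\cal C}$ over a local Artinian $W(k)$--algebra with residue field
$k$ is a category of type $(N,r)$ over that algebra, together with an equivalence of its
reduction with ${\cal C}$. The deformations over $k[\varepsilon]/(\varepsilon^2)$ are classified by
the Davydov--Yetter cohomology group $H^3({\cal C})$, see \cite{ENO}, section 7.\medskip

\noindent{\bf 6.4 Corollary} {\sl Let ${\cal C}$ be of type $(N,r)$ over $k$, with $r$ finite.
Its universal deformation ring is
$$W(k)[\zeta_p+\zeta_p^{-1}]\quad\text{if }\ell=p,\qquad\quad
W(k)[x]/(x^{p^a}-1)\quad\text{otherwise}.$$
In particular, $H^3({\cal C})$ has dimension one if $\ell=p$ or $p$ divides $N$, and vanishes
in all other cases.}\medskip

\noindent{\bf Proof} Let $G$ be an autoequivalence of ${\cal C}$, and choose an isomorphism
$G(X)\simeq X$. Then $G$ fixes $e$, so it is the identity on each $\text{End}(X^n)$, by
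Theorem 5.3. It multiplies $S$ by a nonzero scalar. Rescaling the isomorphism by an $N$--th
root, we can make this scalar $1$. These arrows, with $S'$, generate ${\cal C}$, so $G$ is
monoidally isomorphic to the identity. By Theorem 6.2, the isomorphism classes of deformations
therefore correspond to the admissible pairs lifting $(\gamma,\tau)$.

If $\ell=p$, then $N$ is prime to $p$, and the lifting of $\tau$ is determined by that of
$\gamma$, by Hensel's lemma. By $(2.2)$, the only condition on the latter is $\Psi_p(t)=0$.
This gives the first ring. If $p$ does not divide $\ell$, then $\Psi_\ell$ is separable modulo
$p$, so $\gamma$ lifts uniquely. The liftings of $\tau$ are then obtained from a fixed one over $W(k)$ on
multiplying by an $N$--th root of unity $x$ which reduces to $1$. This gives the second ring.

The set of $k[\varepsilon]/(\varepsilon^2)$--points of these rings is a line if $\ell=p$ or
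$a>0$, and a single point otherwise. Its bijection with $H^3({\cal C})$ commutes with
rescaling of $\varepsilon$, which gives the dimension.

\end{section}

\end{document}
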